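\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{algorithm}[thm]{Algorithm}
\DeclareMathOperator{\mst}{mst}
\DeclareMathOperator{\sep}{sep}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sink}{sink}
\DeclareMathOperator{\miss}{miss}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\K}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\F}{\mathcal F}
\newcommand{\Z}{\mathbb Z}

\title{Solving Hypergraphic Steiner Tree Relaxations\\ in General Instances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the directed component relaxation (DCR) of the Steiner tree problem. Fung, Georgiou, K\"onemann and Sharpe solved it efficiently in quasi-bipartite graphs, while the known $(1+\epsilon)$-approximation for general graphs takes time $n^{2^{O(1/\epsilon)}}$. We give a deterministic $(1+\epsilon)$-approximation for all graphs that runs in time $2^{O(1/\epsilon)}$ times a fixed polynomial. We also solve (DCR) exactly in polynomial time whenever the number of connected sets of Steiner vertices is polynomial. Both results come with hardness reductions. The exponent $1/\epsilon$ cannot be lowered to $(1/\epsilon)^{1-\Omega(1)}$ unless 3-SAT with $m$ clauses can be solved in time $2^{m^{1-\Omega(1)}}$. For a minor-closed class of graphs induced by the Steiner vertices, (DCR) is solvable in polynomial time if the class omits some star, and is NP-hard otherwise.
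\end{abstract}

\section{Introduction}

An instance of the Steiner tree problem consists of an undirected graph $G=(V,E)$ on $n$ vertices, non-negative integer edge costs $c$, and a set $R\subseteq V$ of at least two terminals, all in one connected component. The goal is a cheapest tree containing $R$. The vertices outside $R$ are Steiner vertices, and we call $H=G[V\setminus R]$ the \emph{Steiner graph}. Approximating the problem within $96/95$ is NP-hard~\cite{CC}. Byrka et al.~\cite{BGRS} achieved the ratio $\ln4+\epsilon$ by rounding a \emph{hypergraphic} linear program, and a recent preprint of Li et al.~\cite{LZZZ} reaches $1.288$ with a different LP.

The variables of a hypergraphic LP correspond to \emph{full components}: subtrees of $G$, with at least one edge, whose terminals are exactly their leaves. The standard hypergraphic LPs have the same value~\cite{CKP}, and we work with the \emph{directed component relaxation}~\cite{PV}. A full component $K$ is directed by naming one of its terminals the \emph{sink}; the others are its \emph{sources}. Write $\K$ for the set of directed full components, $c_K$ for the cost of $K$, and $R(K)$ for its terminals. Fix a root $r\in R$. The non-empty subsets of $R\setminus\{r\}$ are \emph{valid}. A component \emph{crosses} $U$ if $U$ contains one of its sources but not its sink, and $\Delta^+(U)$ is the set of such components. The relaxation, whose value we denote by $\opt$, is
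\begin{equation}\tag{DCR}
\min\Big\{\sum_{K\in\K}c_Kx_K\;:\;x(\Delta^+(U))\ge1\ \text{ for all valid }U,\quad x\ge0\Big\}.
\end{equation}

Fung et al.~\cite{FGKS} and, independently, Goemans et al.~\cite{GORZ} solved (DCR) in polynomial time for \emph{quasi-bipartite} instances, those in which $H$ has no edges. Feldmann et al.~\cite{FKOS} extended this to Steiner graphs of maximum degree two. All three papers decompose a solution of the bidirected cut relaxation, and so depend on the two relaxations having equal value.

In general (DCR) is strongly NP-hard~\cite{GORZ}. It is approximated by keeping only the components with at most $k$ terminals, and the tight bound of Borchers and Du~\cite{BD} calls for $k=2^{\Theta(1/\epsilon)}$. The resulting time $n^{2^{O(1/\epsilon)}}$ is the best published bound that we know of; it is the bottleneck discussed in \cite{FGKS,GORZ,FKOS}. Even solving the restricted LP in time $2^{O(k)}n^{O(1)}$ would leave a doubly exponential dependence on $1/\epsilon$.

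Our main result applies to every instance. Let $\kappa(H)$ be the number of non-empty vertex sets that induce a connected subgraph of $H$, and let $\poly$ stand for a fixed polynomial in the input length.

\begin{thm}\label{thm:main}
There are deterministic algorithms that, for any Steiner tree instance, compute
\begin{enumerate}
\item[(a)] a feasible solution of \textup{(DCR)} of cost at most $(1+\epsilon)\,\opt$ in time $2^{O(1/\epsilon)}\cdot\poly$, for any given $0<\epsilon\le1$;
\item[(b)] an optimal solution of \textup{(DCR)} in time $(1+\kappa(H))\cdot\poly$.
\end{enumerate}
\end{thm}

By (a), the ratio $1+1/\log n$ is attainable in polynomial time. Part (b) covers quasi-bipartite instances, where $\kappa\le n$, and those of \cite{FKOS}, where $\kappa\le n^2$. It also covers Steiner graphs whose connected components have $O(\log n)$ vertices, and Steiner graphs with no $K_{1,\ell+1}$ minor for any fixed $\ell$. In the last case a connected set has at most $\ell$ neighbours in $H$, and it is determined by these and one of its own vertices. Hence $\kappa\le(n+1)^{\ell+1}$. Our algorithms use the ellipsoid method, and we claim no speed-up on the instances treated in \cite{FGKS,GORZ,FKOS}.

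Neither part leaves much room for improvement. We prove the following in the appendix.

\begin{thm}\label{thm:hard}\leavevmode
\begin{enumerate}
\item[(a)] 3-SAT with $m$ clauses reduces in polynomial time to approximating $\opt$ within $1+\epsilon$, where $1/\epsilon\le m(\log m)^{O(1)}$ and the Steiner graph is a star.
\item[(b)] Let $h,k\ge2$, and let $H$ be any $h$-vertex graph with $\kappa(H)\ge h^{80k}$. Given $H$ and a suitable subtree of it, $k$-Clique on $h$-vertex graphs reduces in time $h^{O(1)}$ to computing $\opt$ for instances with Steiner graph $H$.
\item[(c)] Computing $\opt$ for Steiner graphs with no $K_{1,\ell+1}$ minor is \textup{W[1]}-hard with parameter $\ell$.
\end{enumerate}
\end{thm}

Thus an exponent $(1/\epsilon)^{1-\delta}$ in Theorem~\ref{thm:main}(a) would solve 3-SAT in time $2^{O(m^{1-\delta/2})}$. We do not assume the Exponential Time Hypothesis, which recent preprints refute; their running times, as reported in \cite{HM}, are still of the form $2^{m^{1-o(1)}}$. Whether the exponent can be $o(1/\epsilon)$ remains open.

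For exact solution, the two theorems give a dichotomy for minor-closed classes of Steiner graphs: (DCR) is polynomial if the class omits some star, and NP-hard otherwise. For an arbitrary class, a polynomial bound on $\kappa$ is sufficient for polynomial time. It is also necessary, unless there is a constant $C$ such that, for every $k$, $k$-Clique has circuits of size $h^C$ for infinitely many $h$.

The idea behind Theorem~\ref{thm:main}(a) is to leave the size of components unrestricted. A dual solution arranges the terminals in a hierarchy of clusters. If it violates some constraint by a factor $1+\epsilon$, then there is a violating tree in which each subtree interacts with the rest through only $O(1/\epsilon)$ clusters. Such a tree can be found by dynamic programming.

We remark that several of our tools are known. The dynamic program follows Dreyfus and Wagner~\cite{DW}, and its tables are compressed by representative families in the manner of Fomin et al.~\cite{FLPS}. Degrees of determinants are the basic example of valuated matroids~\cite{DrW}, and representative families for them appear in \cite[Section~6.4]{Euc}. Running the ellipsoid method with an oracle that may stop with a certificate goes back to Carr et al.~\cite{CFLP}. Terminal clusters are also used in \cite{LZZZ}, in a reduction that leads to groups of $2^{\Theta(1/\epsilon)}$ terminals.

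\section{Solving (DCR) through ultrametrics}\label{sec:main}

This section proves Theorem~\ref{thm:main}. We discard the connected components of $G$ without terminals, and write $\dist$ for shortest-path distance.

An \emph{ultrametric} on $R$ is a symmetric function $u\ge0$ with $u(a,a)=0$ and $u(a,a'')\le\max\{u(a,a'),u(a',a'')\}$. Distinct terminals may have distance zero. For $t\ge0$, the classes of the equivalence relation $u(a,a')\le t$ are the \emph{$t$-clusters}. For $A,B\subseteq R$, let $N_t(A)$ be the number of $t$-clusters that meet $A$. Let $\sep(A,B)$ be the least $u$-distance between $A$ and $B$, with $\sep(A,\emptyset)=\infty$. For $A\neq\emptyset$, let $\mst(A)$ be the $u$-length of a minimum spanning tree on $A$. Kruskal's algorithm gives
\begin{equation}\label{eq:int}
\mst(A)=\int_0^\infty(N_t(A)-1)\,dt .
\end{equation}
In particular $\mst$ is monotone. For $t>0$ and non-empty $A,B$ we also have
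\begin{align}
N_t(A)&\le1+\mst(A)/t,\label{eq:count}\\
\mst(A\cup B)&\le\mst(A)+\mst(B)+\sep(A,B).\label{eq:glue}
\end{align}
The clusters form a laminar family, so the terminals can be numbered $1,2,\dots$ in such a way that every cluster is an interval. For $a<a'$ and $a_1<\dots<a_k$, equation \eqref{eq:int} and the interval property then give
\begin{equation}\label{eq:line}
u(a,a')=\max_{a\le j<a'}u(j,j+1),\qquad
\mst(\{a_1,\dots,a_k\})=\sum_{i<k}u(a_i,a_{i+1}).
\end{equation}
When $\mst$, $\sep$ or $N_t$ is applied to a tree, it refers to the tree's terminal set.

Call a full component $K$ \emph{profitable} if $\mst(K)>c_K$. For $\epsilon\ge0$, an \emph{$\epsilon$-pricing routine} receives a rational ultrametric. It either returns a profitable full component, or correctly reports that $\mst(K)\le(1+\epsilon)c_K$ for all $K$.

\begin{obs}\label{obs:split}
Given a connected subgraph $F$ of $G$ and a non-empty set $A$ of its terminals with $\mst(A)>c(F)$, one can find a profitable full component in polynomial time.
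\end{obs}
\begin{proof}
Prune $F$ to a tree that contains $A$ and has only terminal leaves. Split it at its terminals into full components $K_i$. Monotonicity and \eqref{eq:glue} give $\sum_i\mst(K_i)\ge\mst(A)>\sum_ic_{K_i}$.
\end{proof}

The plan is as follows. Section~\ref{sec:exist} shows that pricing may be confined to well-separated trees. Section~\ref{sec:compress} shows that few such trees need to be remembered, and Section~\ref{sec:price} derives the pricing routines. Section~\ref{sec:together} solves (DCR) with polynomially many calls to a pricing routine.

\subsection{Existence of separated trees}\label{sec:exist}

Until the end of Lemma~\ref{lem:dp} we work with rounded data: a power of two $b\ge2$, an integer ultrametric $u$, an integer cost bound $\Gamma$, and a symmetric integer function $d\ge b$ on $V\times V$ that satisfies the triangle inequality. Note that $d(v,v)\ge b$ as well.

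A \emph{branch} $T$ is a rooted tree whose nodes are labelled by vertices of $G$, with repetitions allowed. Its root has one child, and the root's label is the \emph{top} of $T$. Every other node either has two children or is a leaf labelled by a terminal. Let $R(T)$ be the set of leaf labels, which we regard as the terminal set of $T$. The \emph{cost} $d(T)$ is the sum of $d$ over the edges.

An edge together with everything below it is a \emph{sub-branch}. Proper sub-branches are strictly cheaper than $T$. The two sub-branches hanging from a node are \emph{siblings}. Thus a branch is either a single edge, or the \emph{join} of two branches with a common top, extended upwards by one edge.

Call $T$ \emph{profitable} if $\mst(T)>d(T)$. Its \emph{scale} $s(T)$ is the largest of $1,2,4,\dots$ that is at most $d(T)/b$. We have $d(T)<2b\,s(T)$, so by \eqref{eq:count} every non-profitable branch satisfies
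\begin{equation}\label{eq:few}
N_{2^is(T)}(T)\le 2b/2^i\qquad\text{for }0\le i\le\lambda:=\log_2(2b).
\end{equation}
Call $T$ \emph{separated} if all siblings $S,S'$ in $T$ satisfy $\sep(S,S')>\max\{s(S),s(S')\}$. A separated branch has distinct leaf labels, and hence $O(n)$ nodes.

\begin{lemma}\label{lem:exist}
If some branch $T$ of cost at most $\Gamma$ has $\mst(T)>(1+1/b)\,d(T)$, then there is a separated profitable branch of cost at most $\Gamma$.
\end{lemma}
\begin{proof}
Choose a cheapest such $T$. Let $S$ be a proper sub-branch that is not profitable, and let $S'$ be its sibling. Delete $S$ and shortcut the node from which it hung. The resulting branch $T^-$ costs at most $d(T)-d(S)$. It satisfies $R(S')\subseteq R(T^-)$ and $R(T)=R(S)\cup R(T^-)$. By \eqref{eq:glue} and the choice of $T$,
\[
(1+1/b)\,d(T)<\mst(T)\le d(S)+(1+1/b)\big(d(T)-d(S)\big)+\sep(S,S').
\]
Hence $\sep(S,S')>d(S)/b\ge s(S)$. Now take an inclusion-wise minimal profitable sub-branch of $T$, possibly $T$ itself. The inequality applies to all of its proper sub-branches, so it is separated.
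\end{proof}

\subsection{Towards efficiency I: Keeping few branches}\label{sec:compress}

By \eqref{eq:few}, a non-profitable branch meets at most $2b$ clusters at its own scale. Enumerating these would take time $n^{O(b)}$. To avoid this, we express the interaction of a branch with its surroundings as the degree of an inner product of polynomial vectors. Set $\deg0=-\infty$, and write
\[
\mst_\sigma(A)=\int_\sigma^{2\sigma}(N_t(A)-1)\,dt .
\]

\begin{lemma}\label{lem:det}
Let $\sigma,p,q$ be positive integers and $M=\binom{p+q}{p}$. Consider sets $A,B,C\subseteq R$ with $A,C\ne\emptyset$, $N_\sigma(A)\le p$ and $N_\sigma(B),N_\sigma(C)\le q$. There are vectors $\alpha(A)$ and $\beta(B,C)$ in $\Z[X]^{M^2}$ such that
\[
\deg\langle\alpha(A),\beta(B,C)\rangle=
\begin{cases}\mst_\sigma(A\cup C)&\text{if }\sep(A,B)>\sigma,\\-\infty&\text{otherwise.}\end{cases}
\]
The vector $\alpha(A)$ can be computed in time $(M\sigma)^{O(1)}\cdot\poly$.
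\end{lemma}
\begin{proof}
Pick one terminal in each $\sigma$-cluster, and make $p$ red and $q$ blue copies of it. On these points, $w=\min\{\max\{u-\sigma,0\},\sigma\}$ is an integer ultrametric. Choose $p$ red points, depending only on $A$, that represent exactly the $\sigma$-clusters meeting $A$. Choose $q$ blue points for $C$ in the same way. By \eqref{eq:int}, a minimum $w$-spanning tree on the $k=p+q$ chosen points has length $\mst_\sigma(A\cup C)$.

Number all points so that \eqref{eq:line} holds for $w$, and put $g_j=w(j,j+1)$. Associate with point $i$ the column
\[
f(i)=\Big(1,\ \sum_{j<i}X^{g_j},\ \sum_{j<i}jX^{g_j},\ \dots,\ \sum_{j<i}j^{k-2}X^{g_j}\Big)^{T}\in\Z[X]^k .
\]
Let $i_1<\dots<i_k$ be the chosen points. Taking differences of consecutive columns, and then using multilinearity and Vandermonde's formula, we get
\[
\det\big(f(i_1),\dots,f(i_k)\big)=
\sum_{\substack{j_1,\dots,j_{k-1}\\ i_l\le j_l<i_{l+1}}}
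X^{g_{j_1}+\dots+g_{j_{k-1}}}\prod_{l<l'}(j_{l'}-j_l).
\]
All the products are positive, so nothing cancels. By \eqref{eq:line} the degree is $\sum_lw(i_l,i_{l+1})=\mst_\sigma(A\cup C)$. Moving the red columns to the front changes only the sign. Laplace expansion along them then writes the determinant as $\pm\langle\alpha'(A),\beta'(C)\rangle$, where $\alpha'(A)$ lists the $M$ minors of order $p$ of the red columns.

Next give the $\sigma$-clusters distinct numbers from $\{1,\dots,n\}$. List those meeting $A$, and pad the list to length $p$ with distinct integers above $n$. List those meeting $B$, and pad to length $q$ with distinct negative integers. The Vandermonde determinant of the $k$ listed numbers is an integer, and it is non-zero exactly when $\sep(A,B)>\sigma$. Laplace expansion writes it as $\langle\alpha''(A),\beta''(B)\rangle$ in dimension $M$. Take $\alpha=\alpha'\otimes\alpha''$ and $\beta=\beta'\otimes\beta''$. The minors have degree at most $p\sigma$ and can be computed by interpolation.
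\end{proof}

The next lemma is the selection step for representative families; compare \cite{FLPS,Euc}.

\begin{lemma}\label{lem:basis}
Given a non-empty list of non-zero vectors in $\Z[X]^M$, written out densely, one can select in polynomial time at most $M$ of them with the following property. For every $\beta\in\Z[X]^M$, the maximum of $\deg\langle\alpha,\beta\rangle$ over the list is attained by a selected $\alpha$.
\end{lemma}
\begin{proof}
Extend the degree to $\mathbb Q(X)$ by $\deg(f/g)=\deg f-\deg g$. Select members of the list that form a basis of its span over $\mathbb Q(X)$, and fix equally many coordinates on which their determinant is non-zero. While some member has a coefficient of positive degree in this basis, exchange it for the corresponding basis vector. This multiplies the determinant by that coefficient, and so raises its degree. The determinant remains a polynomial whose degree is at most $M$ times the largest degree in the list, which bounds the number of exchanges. At the end, each member is $\sum_i\xi_i\alpha_i$ with selected $\alpha_i$ and $\deg\xi_i\le0$. Its inner product with $\beta$ has degree at most $\max_i\deg\langle\alpha_i,\beta\rangle$.
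\end{proof}

\begin{lemma}\label{lem:replace}
Let $\F$ be a non-empty list of separated, non-profitable branches that have the same top, the same cost $\gamma\le\Gamma$, and a common terminal $a$. In time $(2^b\,\Gamma\,|\F|)^{O(1)}\cdot\poly$ one can find $\F'\subseteq\F$ of size $2^{O(b)}$ with the following property.

Let $T$ be a separated branch with no profitable proper sub-branch, and let $S\in\F$ be a proper sub-branch of $T$. Then for some $S'\in\F'$, the branch $T[S']$ obtained by substituting $S'$ for $S$ is separated and has $\mst(T[S'])\ge\mst(T)$.
\end{lemma}
\begin{proof}
Let $s$ be the common scale of the branches in $\F$, and put $\sigma_i=2^is$ and $p_i=2b/2^i$. For $0\le i<\lambda$, let $\alpha_i,\beta_i$ be the maps of Lemma~\ref{lem:det} with parameters $(\sigma_i,p_i,4b)$. For $S'\in\F$ and $A=R(S')$, the bound \eqref{eq:few} allows us to define
\[
\alpha(S')=X^{\phi(A)}\bigotimes_{i<\lambda}\alpha_i(A),\qquad\text{where }\ \phi(A)=\int_0^s(N_t(A)-1)\,dt .
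\]
Here $\phi(A)$ is an integer between $0$ and $\gamma$. The vector is non-zero, as one sees by taking $B=\emptyset$ in Lemma~\ref{lem:det}. Its dimension is
\[
\prod_{i<\lambda}\binom{p_i+4b}{p_i}^2\le\prod_{i\ge0}\big(3e\cdot2^i\big)^{4b/2^i}=2^{O(b)}.
\]
We obtain $\F'$ by applying Lemma~\ref{lem:basis} to these vectors.

Now fix $T$ and $S$. Let $S=S_0,S_1,\dots,S_k=T$ be the sub-branches containing $S$, where $S_j$ is the join of $S_{j-1}$ and its sibling $Q_j$. Put $\tau_j=\max\{s(S_{j-1}),s(Q_j)\}$. These are powers of two with $s\le\tau_1\le\dots\le\tau_k$. For $i<\lambda$ define
\[
B_i=\bigcup_{j:\,\tau_j=\sigma_i}R(Q_j),\qquad C_i=\{a\}\cup\bigcup_{j:\,\tau_j\le\sigma_i}R(Q_j).
\]
Both sets meet at most $4b$ of the $\sigma_i$-clusters. This is trivial if no $\tau_j$ is at most $\sigma_i$. Otherwise let $j$ be the last such index. Then $B_i\subseteq C_i\subseteq R(S_{j-1})\cup R(Q_j)$. These two branches are non-profitable and have scale at most $\sigma_i$, so by \eqref{eq:few} each meets at most $2b$ such clusters. We may therefore put $\beta=\bigotimes_{i<\lambda}\beta_i(B_i,C_i)$.

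Consider any $S'\in\F$, and let $A=R(S')$. We first determine when $T[S']$ is separated. The substitution preserves the cost of each $S_j$, and both $T$ and $S'$ are separated. So the only condition is that $\sep(A,Q_j)>\tau_j$ for all $j$. By \eqref{eq:few}, $A$ lies inside the $\sigma_\lambda$-cluster of $a$. Also $\sep(\{a\},Q_j)>\tau_j$, because $a\in R(S)$. Hence the condition is automatic when $\tau_j\ge\sigma_\lambda$, and
\begin{equation}\label{eq:sep}
T[S']\text{ is separated}\iff\sep(A,B_i)>\sigma_i\ \text{ for all }i<\lambda .
\end{equation}

Suppose that $T[S']$ is separated. If $\tau_j>t$, then no $t$-cluster meets both $R(Q_j)$ and $A\cup R(Q_1)\cup\dots\cup R(Q_{j-1})$. As the $\tau_j$ are non-decreasing,
\[
N_t(T[S'])=N_t\Big(A\cup\bigcup_{j:\,\tau_j\le t}R(Q_j)\Big)+\sum_{j:\,\tau_j>t}N_t(Q_j).
\]
The first term on the right is $N_t(A)$ for $t<s$. It is $N_t(A\cup C_i)$ for $\sigma_i\le t<\sigma_{i+1}$ with $i<\lambda$. For $t\ge\sigma_\lambda$ it does not depend on $S'$, since $A$ may be replaced by $\{a\}$. Integrating gives
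\begin{equation}\label{eq:value}
\mst(T[S'])=\psi+\phi(A)+\sum_{i<\lambda}\mst_{\sigma_i}(A\cup C_i),
\end{equation}
where $\psi$ does not depend on $S'$.

By \eqref{eq:sep}, \eqref{eq:value} and Lemma~\ref{lem:det}, the degree of $\langle\alpha(S'),\beta\rangle$ is $\mst(T[S'])-\psi$ if $T[S']$ is separated, and $-\infty$ otherwise. It is finite for $S'=S$, and by Lemma~\ref{lem:basis} some $S'\in\F'$ does at least as well.
\end{proof}

\subsection{Towards efficiency II: Finding profitable components}\label{sec:price}

We build branches in order of cost, and compress each table as it is formed.

\begin{algorithm}[Grow]\label{alg:grow}
Start with no stored branches. For $\gamma=1,\dots,\Gamma$:
\begin{enumerate}
\item List the \emph{candidates}: all separated branches of cost $\gamma$ that are single edges or joins of two stored branches.
\item If a candidate is profitable, return it.
\item For each $v\in V$ and $a\in R$, let $\F$ consist of the candidates with top $v$ and with $a$ among their terminals. If $\F\neq\emptyset$, store the branches in the list $\F'$ of Lemma~\ref{lem:replace}.
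\end{enumerate}
\end{algorithm}

\begin{lemma}\label{lem:dp}
Algorithm~\ref{alg:grow} runs in time $2^{O(b)}\Gamma^{O(1)}\cdot\poly$. It returns a profitable branch whenever a separated profitable branch of cost at most $\Gamma$ exists.
\end{lemma}
\begin{proof}
At most $2^{O(b)}\Gamma n^2$ branches are stored, which gives the time bound. Note that all sub-branches of a stored branch are stored.

Let $\gamma^*\le\Gamma$ be the least cost of a separated profitable branch, and call the separated profitable branches of this cost \emph{targets}. No proper sub-branch of a target is profitable. Suppose that the algorithm returns nothing. We show, by induction on $\gamma<\gamma^*$, that some target has all its sub-branches of cost at most $\gamma$ stored. This is clear for $\gamma=0$.

Let $T$ be such a target for $\gamma-1$, and let $S$ be a sub-branch of cost $\gamma$ that is not stored. Then $S$ is a candidate in round $\gamma$. Lemma~\ref{lem:replace} provides a stored $S'$ for which $T[S']$ is again a target. The sub-branches of $S'$ are stored, those properly containing $S'$ cost more than $\gamma$, and all others are unchanged. So the number of unstored sub-branches of cost $\gamma$ has dropped, and repeating the substitution completes the induction.

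For $\gamma=\gamma^*-1$ we obtain a target that is a candidate in round $\gamma^*$, a contradiction.
\end{proof}

We now return to the original costs and an arbitrary rational ultrametric $u$.

\begin{lemma}\label{lem:price}
For $0<\epsilon\le1$ there is an $\epsilon$-pricing routine with running time $2^{O(1/\epsilon)}\cdot\poly$. There is a $0$-pricing routine with running time $(1+\kappa(H))\cdot\poly$.
\end{lemma}
\begin{proof}
Both routines first look for terminals with $u(a,a')>\dist(a,a')$, and finish by Observation~\ref{obs:split} if there are any. We may thus assume that every profitable full component has positive cost and contains a Steiner vertex.

\emph{Approximate pricing.} Let $b$ be the least power of two with $b\ge2/\epsilon$, and let $\Gamma=7n^2b^2$. For each positive edge cost $D$, put $\mu=D/(5nb^2)$ and run Algorithm~\ref{alg:grow} with
\[
\hat u=\lfloor u/\mu\rfloor,\qquad d=\lfloor\dist/\mu\rfloor+b .
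\]
These data meet the requirements of Section~\ref{sec:exist}. We have $\mu\hat u\le u$ and $\mu d\ge\dist$. So if a run returns a branch, we can replace its edges by shortest paths and apply Observation~\ref{obs:split}.

It remains to show that some run succeeds if $\mst(K)>(1+\epsilon)c_K$ for some $K$. Take $D$ to be the largest edge cost in $K$, so that $\chi=c_K/\mu$ lies between $5nb^2$ and $5n^2b^2$. Root $K$ at a Steiner vertex and put a copy of that vertex above it. Shortcut the other nodes with one child, and split nodes with more than two children into copies. This gives a branch $T$ with $R(T)=R(K)$ and fewer than $2n$ edges, so $d(T)\le\chi+2nb\le\Gamma$. With respect to $\hat u$,
\[
\mst(T)>(1+2/b)\chi-n\ge(1+1/b)(\chi+2nb)\ge(1+1/b)\,d(T),
\]
where the middle step uses $\chi/b\ge5nb\ge2nb+3n$. Lemmas~\ref{lem:exist} and~\ref{lem:dp} show that this run succeeds.

\emph{Exact pricing.} List the connected sets $S$ of $H$, by adding one neighbour at a time and discarding duplicates. For each $S$, let $g(S)$ be the cost of a minimum spanning tree of $H[S]$. For a terminal $a$ adjacent to $S$, let $c(a,S)$ be the least cost of an edge from $a$ to $S$. Maximize
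\[
\mst(A)-\sum_{a\in A}c(a,S)-g(S)
\]
over non-empty sets $A$ of such terminals. By \eqref{eq:line}, this is a longest path problem in an acyclic digraph on at most $n$ vertices. If the maximum is positive, Observation~\ref{obs:split} applies. Conversely, a profitable full component makes it positive for its own set of Steiner vertices.
\end{proof}

\subsection{Efficiency: From pricing to the relaxation}\label{sec:together}

For a weighting $z\ge0$ of the valid sets, let $|z|$ be the total weight, and let the \emph{load} $z(K)$ be the weight of the sets crossed by $K$. The dual of (DCR) maximizes $|z|$ subject to $z(K)\le c_K$ for all $K\in\K$. We first convert any $z$, feasible or not, into an ultrametric. The first half of the proof is polynomial-time uncrossing, a known technique (see \cite{HLST}) for which we include a short argument.

\begin{lemma}\label{lem:ultra}
Given a rational $z\ge0$, listed by its support, one can compute in polynomial time an ultrametric such that $\mst(R)\ge|z|$ and every full component $K$ has a choice of sink with $z(K)\ge\mst(K)$.
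\end{lemma}
\begin{proof}
After scaling, $z$ is integral. Let $m$ be the size of its support. We first make the support laminar, preserving $|z|$ and increasing no load.

An \emph{uncrossing step} takes two intersecting, incomparable sets $U,U'$ in the support. It lowers their weights by one and raises those of $U\cap U'$ and $U\cup U'$ by one. This preserves $|z|$ and $\Lambda=\sum_Uz_U(|U|-1)$. No load increases, because the indicator that $K$ crosses $U$ equals $[U\cap R(K)\ne\emptyset]-[\sink(K)\in U]$, which is submodular. For a pair $e$ of terminals, let $\omega(e)$ be the weight of the sets containing $e$. A step decreases no $\omega(e)$ and increases at least one.

Write $z=2z'+z''$, where $z''$ has entries $0$ and $1$. Recursively make $z'$ laminar, and then apply uncrossing steps to $2z'+z''$ while possible. Let $\omega_0$ and $\Lambda_0$ refer to the laminar vector $2z'$. Every pair $e$ lies in a spanning tree $F$ on $R$ that induces a tree on each set in the support of $z'$; build $F$ from the smallest sets upwards, using $e$ when its ends are first merged. Then $\omega_0(F)=\Lambda_0$. A set $U$ contains at most $|U|-1$ edges of $F$, so at all times
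\[
\omega(F)\le\Lambda\le\Lambda_0+mn=\omega_0(F)+mn .
\]
Since $\omega\ge\omega_0$, we get $\omega_0(e)\le\omega(e)\le\omega_0(e)+mn$. Hence each level of the recursion takes at most $mn^3$ steps, and the number of levels is the bit length of the weights.

Now let $z$ be laminar. Write $z(a\to a')$ for the weight of the sets that contain $a$ but not $a'$, and put $w(a,a')=\max\{z(a\to a'),z(a'\to a)\}$. Let $u(a,a')$ be the minimum, over $a$--$a'$ paths in the complete graph on $R$, of the largest $w$-value on the path. This is an ultrametric with $u\le w$, and $\mst(R)$ equals the length of a minimum $w$-spanning tree. When that tree is directed towards $r$, some arc leaves each valid set. Therefore $\mst(R)\ge|z|$.

Given $K$, order its terminals $a_1,\dots,a_k$ by non-decreasing $y(a)=\sum_{U\ni a}z_U$, and make $a_1$ the sink. For $j<i$ we have $w(a_i,a_j)=z(a_i\to a_j)$, since $z(a_i\to a_j)-z(a_j\to a_i)=y(a_i)-y(a_j)$. For each $i>1$, join $a_i$ to an earlier terminal in the smallest support set that contains $a_i$ and some earlier terminal. If there is no such set, join it to $a_1$. By laminarity, the $w$-length of this edge is the weight of the sets whose first member in the list is $a_i$. These edges form a spanning tree on $R(K)$ of total $w$-length $z(K)$, so $\mst(K)\le z(K)$.
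\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix an $\epsilon$-pricing routine, where $\epsilon=0$ or $1/\epsilon$ is a positive integer. We maintain a list $\LL\subseteq\K$, which initially holds the components of some Steiner tree directed towards $r$. Let $\opt(\LL)\le c(E)$ be the value of (DCR) restricted to $\LL$.

We rewrite the dual with fewer than $n^2$ variables $\pi_a(v)$, for $a\in R\setminus\{r\}$ and $v\in R$. The objective is $|\pi|=\sum_a\pi_a(a)$, and the constraints are
\begin{align}
0=\pi_a(r)\le\pi_a(v)&\le\pi_a(a)&&\text{for all }a,v,\label{eq:box}\\
\sum_a\Big(\max_{v\in R(K)}\pi_a(v)-\pi_a(\sink(K))\Big)&\le c_K&&\text{for all }K.\label{eq:pi}
\end{align}
Given $\pi$ satisfying \eqref{eq:box}, the level sets $\{v:\pi_a(v)>t\}$ with $0\le t<\pi_a(a)$ are valid. Weighting them by $dt$ gives a vector $z^\pi$ on at most $n^2$ sets. It has $|z^\pi|=|\pi|$, and $z^\pi(K)$ is the left side of \eqref{eq:pi}. Conversely, given $z$, assign each valid set to one of its members, and let $\pi_a(v)$ be the weight of the sets assigned to $a$ that contain $v$. Then \eqref{eq:box} holds, $|\pi|=|z|$, and the left side of \eqref{eq:pi} is at most $z(K)$.

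By duality, $\opt(\LL)$ is therefore the maximum of $|\pi|$ subject to \eqref{eq:box} and to \eqref{eq:pi} for $K\in\LL$. Each constraint \eqref{eq:pi} is a finite system of linear inequalities with coefficients $0,\pm1$. By Cramer's rule, $\opt(\LL)$ and $\opt=\opt(\K)$ have denominators at most $\nu=(n^2)!$.

For a rational $\theta$, we now give a test that establishes one of
\[
\text{(i)}\ \ \theta\le(1+\epsilon)\,\opt,\qquad\qquad\text{(ii)}\ \ \opt(\LL)<\theta\ \text{ for an enlarged list }\LL .
\]
The ellipsoid method decides whether a rational polyhedron is empty using a separation oracle. Its time and number of calls are polynomial in the dimension and in a bound on the encoding length of each inequality \cite[Theorem~6.4.1]{GLS}. Apply it to the system \eqref{eq:box}, \eqref{eq:pi}, $|\pi|\ge\theta$. At a query point $\pi$, check \eqref{eq:box} and $|\pi|\ge\theta$ directly. If they hold, apply Lemma~\ref{lem:ultra} to $z^\pi$ and call the pricing routine.

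If the routine returns $K$, then some choice of sink gives $z^\pi(K)\ge\mst(K)>c_K$. We add this directed component to $\LL$, and return a violated linear inequality from \eqref{eq:pi}.

If it returns no component, we stop with outcome (i). To justify this, let $x$ be optimal for (DCR). For each $t$ there are $N_t(R)-1$ valid $t$-clusters, and $K$ crosses at most $N_t(K)-1$ of them. Summing their constraints and integrating over $t$ gives $\sum_Kx_K\mst(K)\ge\mst(R)$, a form of the Bridge Lemma of \cite{BGRS}. Hence $(1+\epsilon)\,\opt\ge\mst(R)\ge|\pi|\ge\theta$.

Suppose instead that the ellipsoid method runs to its end. If it finds the system feasible, then $\theta\le\opt$ and (i) holds. If it finds it infeasible, the same run is valid for the system in which \eqref{eq:pi} is imposed only for $K\in\LL$, and (ii) holds.

Outcome (i) holds for $\theta=0$, and (ii) holds for $\theta=c(E)+1$. Enlarging $\LL$ preserves (ii). So binary search to precision $\eta$ yields a list with $\opt(\LL)<(1+\epsilon)\,\opt+\eta$. For $\epsilon=0$ take $\eta=\nu^{-2}$; the bound on denominators forces $\opt(\LL)=\opt$. For $\epsilon>0$ take $\eta=\epsilon/\nu$. Each of the two values is either zero or at least $1/\nu$, so $\opt(\LL)\le(1+2\epsilon)\,\opt$.

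Finally, solve (DCR) restricted to $\LL$. Its constraints are separated by minimum cuts, as in \cite{FGKS}: represent each $K\in\LL$ by a node with arcs of infinite capacity from its sources and an arc of capacity $x_K$ to its sink. In total we make polynomially many pricing calls on inputs of polynomial length. Lemma~\ref{lem:price} and a rescaling of $\epsilon$ give both parts of the theorem.
\end{proof}

\section{An application: Rounding without enumeration}

The algorithm of Byrka et al.~\cite{BGRS} repeats the following step until one terminal remains. It computes a $(1+\epsilon/2)$-approximate solution $x$ of (DCR) for the current instance, samples one component with probability proportional to $x_K$, and contracts it. They prove that the sampled components have expected total cost at most $\ln4+\epsilon$ times that of an optimal Steiner tree. There are fewer than $|R|$ rounds, and Theorem~\ref{thm:main}(a) can supply $x$ in each of them.

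\begin{cor}
For $0<\epsilon\le1$, a Steiner tree of expected cost at most $\ln4+\epsilon$ times the optimum can be computed in time $2^{O(1/\epsilon)}\cdot\poly$.
\end{cor}

\section*{Appendix}
\subsection*{Proof of Theorem~\ref{thm:hard}}

Like the hardness proof in \cite{GORZ}, our reductions make the edges at terminals expensive. Star-shaped Steiner graphs were used in \cite{FKOS} to show that it is NP-hard to decide whether the bidirected and hypergraphic values agree.

Each of our instances has $q\ge1$ non-root terminals, called \emph{elements}. No two terminals are adjacent, every edge at a terminal has the same cost $W$, and $r$ has a single neighbour $v_0$. Let $S$ range over the connected sets of $H$ that contain $v_0$. As before, $g(S)$ is the cost of a minimum spanning tree of $H[S]$. Let $\miss(S)$ be the number of elements with no neighbour in $S$.

\begin{lemma}\label{lem:cover}
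$\displaystyle\min_S\Big\{g(S)+\frac Wq\miss(S)\Big\}\ \le\ \opt-(q+1)W\ \le\ \min\{g(S):\miss(S)=0\}$.
\end{lemma}
\begin{proof}
A set with $\miss(S)=0$ yields one full component spanning $R$, which gives the upper bound. For the lower bound, let $\zeta$ be the minimum on the left. Put dual weight $W(1+1/q)$ on each singleton element, and a further $\zeta$ on $R\setminus\{r\}$. The total is $(q+1)W+\zeta$.

A component with $j\le q$ sources pays $(j+1)W\ge jW(1+1/q)$ for its terminal edges. This covers its load unless the sink is $r$. If the sink is $r$ and the Steiner vertices form the set $S$, then $\miss(S)\le q-j$. The load is then at most
\[
jW(1+1/q)+g(S)+\frac Wq(q-j)=(j+1)W+g(S)\le c_K.\qedhere
\]
\end{proof}

\paragraph{(Part (a)):} We use the quasi-linear PCP theorem of Dinur~\cite{Dinur}, which builds on \cite{BS}. For some constant $\eta>0$, it maps a 3-CNF formula with $m$ clauses, in polynomial time, to one with $m'\le m(\log m)^{O(1)}$ clauses. If the input is satisfiable, so is the output. Otherwise every assignment violates at least $\eta m'$ clauses of the output.

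Let variable $i$ occur $d_i$ times in the output, and put $B=\sum_id_i\le3m'$. Let $H$ be the star with centre $v_0$ and one leaf for each literal, where both edges for variable $i$ cost $d_i$. Each clause is an element adjacent to its literals. For each $i$, add $d_i$ elements adjacent to both literals of $i$. Set $W=q=m'+B$.

A satisfying assignment gives $\opt\le q(q+1)+B=O(m'^2)$. Suppose that there is none, and consider any $S$. Let $D_0$ and $D_2$ be the sums of $d_i$ over the variables with no literal and with two literals in $S$, respectively. Then $g(S)=B+D_2-D_0$. Take an assignment that agrees with $S$ on the remaining variables. It violates at least $\eta m'$ clauses, and at most $D_2$ of these have a literal in $S$. Thus $\miss(S)\ge D_0+\eta m'-D_2$, and Lemma~\ref{lem:cover} gives $\opt\ge q(q+1)+B+\eta m'$. The two cases differ by a factor $1+\Omega(1/m')$.

\paragraph{(Parts (b) and (c)):} A \emph{spider} in $H$ consists of a non-empty tree, its \emph{body}, and disjoint paths outside it, its \emph{legs}. The first vertex of each leg is attached to the body by an edge. The \emph{capacity} of a spider is $\prod(L+1)$ over its legs, where $L$ is the number of vertices of the leg.

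\begin{lemma}\label{lem:spider}
If $H$ has $h$ vertices and $P$ is the largest capacity of a spider in $H$, then $\kappa(H)\le hP^{15}$.
\end{lemma}
\begin{proof}
It suffices to prove $\kappa(H)\le P^{15}$ for connected $H$. We may assume that $H$ has at least two vertices, so $P\ge2$. Let $Y$ be the set of vertices of degree other than two, or a single vertex if $H$ is a cycle. Bankevich and Karpov \cite[Theorem~1]{BK} show that a connected graph on at least two vertices, $s$ of which have degree other than two, has a spanning tree with at least $(s-2)/4+2$ leaves. Using all but one of these leaves as legs gives $2^{|Y|}\le P^4$.

The connected components of $H-Y$ are paths, which we call \emph{threads}; let there be $m$ of them. Fewer than $|Y|$ threads suffice to connect $Y$, and the others can serve as legs. Hence $2^m\le P^5$, and so $3^m\le P^8$.

Classify the connected sets $S$ that meet $Y$ by $S\cap Y$, and by whether they contain none, all or a proper part of each thread. There are at most $P^{12}$ classes. In a non-empty class, $S\cap Y$ and the fully contained threads form a connected set, and the partly contained threads are legs attached to it. On each of these legs, $S$ consists of a prefix and a suffix. So the class has at most $P^2$ members. Finally, at most $mP^2\le P^7$ connected sets lie inside a single thread. The total is at most $P^{14}+P^7\le P^{15}$.
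\end{proof}

Under the hypothesis of (b), there is a spider of capacity at least $h^{4k+1}$. Sort its legs by non-increasing length, pair them consecutively, and discard a leftover leg. Shorten the longer leg of each pair, so that pair $i$ consists of legs $P_i,P_i'$ with $L_i$ vertices each. Every leg has $L+1\le h$, so $h\prod_i(L_i+1)^2\ge h^{4k+1}$. We can therefore greedily form $k$ disjoint groups of pairs, each with $h\le\prod(L_i+1)<h^2$, and discard the other pairs. The remaining spider is the subtree given to the reduction.

A \emph{setting} of a group picks $j_i\in\{0,\dots,L_i\}$ for each of its pairs. Given an $h$-vertex graph $J$, map the settings of each group onto $V(J)$. Create two kinds of elements.
\begin{enumerate}
\item For each pair $i$ and each $1\le j\le L_i$, create an element adjacent to vertex $j$ of $P_i$ and vertex $L_i+1-j$ of $P_i'$.
\item For any two groups, and any joint setting $(j_i)$ that encodes two equal or non-adjacent vertices of $J$, create one element. For each pair $i$ in the two groups, it is adjacent to vertex $j_i+1$ of $P_i$ and vertex $L_i+1-j_i$ of $P_i'$, where these exist.
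\end{enumerate}
Let $B=\sum_iL_i$. Edges of the body cost $0$, the other edges of the spider cost $1$, and all remaining edges of $H$ cost $B+1$. Place $v_0$ in the body and set $W=q(B+1)$.

Suppose that $g(S)\le B$. Then $S$ meets $P_i$ and $P_i'$ in prefixes, of sizes $x_i$ and $x_i'$, with $\sum_i(x_i+x_i')\le B$. It reaches all elements of the first kind exactly when $x_i+x_i'\ge L_i$ for all $i$, which forces equality. In that case it reaches the element for $(j_i)$ exactly when $x_i\ne j_i$ for some pair $i$ in the two groups. So a set with $g(S)\le B$ and $\miss(S)=0$ exists if and only if $J$ has a $k$-clique. By Lemma~\ref{lem:cover}, this is equivalent to $\opt\le(q+1)W+B$. The instance has size $h^{O(1)}$, which proves (b).

For (c), let $H$ itself be a spider with a one-vertex body and $2k$ legs of $|V(J)|-1$ vertices each, and apply the same construction with one pair per group. This graph has no $K_{1,2k+1}$ minor, so we obtain a parameterized reduction from $k$-Clique with $\ell=2k$. \qed

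\end{document}
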